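\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newcommand{\rem}{\medskip\noindent\textsl{REMARK:}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{abstract}
We determine, up to absolute constants, how many independent random
samples are needed for a sampling inequality for trigonometric
polynomials with an arbitrary spectrum. The sufficient condition also
holds for band-limited functions. For hyperbolic crosses the usual
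logarithmic oversampling is superfluous, and independent uniform
points recover functions of mixed smoothness at the optimal rate. The
main tool is a matrix Bernstein inequality that is sharp for every sum
of i.i.d.\ random matrices of bounded rank.
\end{abstract}

\title{Sharp Random Sampling of Functions with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Good sampling sets for functions of several variables are hard to
construct, and so one draws them at random. Bass and Gr\"ochenig
developed this approach for trigonometric polynomials~\cite{BG04} and
for band-limited functions~\cite{BG10,BG13}. In~\cite{BG13} they proved
that $\cO(R^d\log R^d)$ random samples suffice for functions with
spectrum in the unit cube and essential support in a cube of volume
$R^d$, and they expected this order to be optimal.

Their tool, the matrix Bernstein inequality~\cite{AW02,Rud99,Tro12}, does
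not see the shape of the spectrum. It asks for $N\log N$ samples
whenever there are $N$ degrees of freedom. For a cube the logarithm is
caused by holes in the random set. For a lacunary spectrum it is known
to be unnecessary~\cite{Tik18}. For the spectra in between, among them
the hyperbolic crosses of multivariate approximation theory, the right
number has to our knowledge not been found. Suitable sets of $\cO(N)$
points always exist~\cite{NOU16,DKU23}, but they come from the solution
of the Kadison--Singer problem~\cite{MSS15} and not from independent
sampling. In this paper we answer the following question: given an
arbitrary spectrum, how many independent samples does it take?

We treat the continuous and the periodic problem together. Let $(D,\mu)$
be a probability space, let $N\geq 2$, and let $\cH$ be a separable
complex Hilbert space of measurable functions such that
\begin{equation}\label{eq:H}
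\sup_{x\in D}|f(x)|^2\leq N\|f\|^2\quad\text{and}\quad
\int_D|f|^2\,d\mu\leq\|f\|^2\qquad\text{for all } f\in\cH .
\end{equation}
The first example is the space of band-limited functions
$$
\cB(S)=\{f\in L^2(\bR^d):\hat f=0 \text{ a.e.\ outside } S\},
$$
where $S,D\subseteq\bR^d$ have finite measure, $\mu$ is the uniform
distribution on $D$, $\|f\|^2=\|f\|_2^2/|D|$, and $N=|S|\,|D|$. The
second is the space $\cP(\Gamma)\subseteq L^2(\bT^d)$ of trigonometric
polynomials with spectrum $\Gamma\subseteq\bZ^d$, with Haar measure $\mu$
and $N=\#\Gamma$.

We study the \emph{sampling inequality}
\begin{equation}\label{eq:samp}
\Big|\frac1r\sum_{j=1}^r|f(x_j)|^2-\int_D|f|^2\,d\mu\Big|\leq\nu\|f\|^2
\qquad\text{for all } f\in\cH .
\end{equation}
For those $f\in\cB(S)$ with $\int_D|f|^2\geq(1-\delta)\|f\|_2^2$ it gives
relevant sampling in the sense of~\cite{BG13}, with the bounds
$(1-\delta-\nu)r/|D|$ and $(1+\nu)r/|D|$. The shape of the spectrum will
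enter through a single number, which measures the peaks of the functions
in $\cH$:
$$
\Theta=\Theta(\cH,\nu)=\inf\Big\{t>0:\ \int_D|f|^4e^{|f|^2/t}\,d\mu\leq\nu t
\ \text{ whenever } \|f\|\leq1\Big\}.
$$

\begin{tm}\label{main}
Let $\{x_j:j\in\bN\}$ be independent random variables with distribution
$\mu$, and let $\nu,\epsilon\in(0,1)$. There are absolute constants
$C,c>0$ with the following properties.

{\rm (i)} If $\cH$ satisfies \eqref{eq:H} and
\begin{equation}\label{eq:r}
r\geq C\Big(\frac{N}{\nu^2}+\frac{\Theta}{\nu}\log\frac N\epsilon\Big),
\end{equation}
then \eqref{eq:samp} holds with probability at least $1-\epsilon$.

{\rm (ii)} Let $\cH=\cP(\Gamma)$, $\nu\leq1/2$, and $\epsilon\leq1/100$.
If \eqref{eq:samp} holds with probability at least $1-\epsilon$, then
\eqref{eq:r} holds with $c$ in place of $C$. If also $\epsilon\leq1/N$,
this is true for every $N$-dimensional subspace $\cH$ of $L^2(\mu)$ that
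satisfies \eqref{eq:H}.
\end{tm}

One always has $\Theta\leq eN/\nu$, so (i) contains the order
$\nu^{-2}N\log(N/\epsilon)$ of~\cite{BG13}. If $\Gamma$ is a cube, the
Dirichlet kernel gives $\Theta\geq c_dN/\nu$, and by (ii) that order is
optimal in the periodic model. Every $N$-dimensional subspace of $L^2$
satisfies \eqref{eq:H} after the change of density used in weighted
least squares~\cite{CM17}. Thus the theorem also determines the sample
complexity of \eqref{eq:samp} for this weighted sampling in every such space, as soon as
$\epsilon\leq\min(1/N,1/100)$.

Our main application is to the hyperbolic cross
$$
\Gamma_M=\{\ell\in\bZ^d:\langle\ell\rangle\leq M\},\qquad
\langle\ell\rangle=\prod_{i}\max(1,|\ell_i|),\quad M\geq2,
$$
and to the Sobolev space $H^\alpha_{\rm mix}(\bT^d)$ with the norm
$\big(\sum_\ell\langle\ell\rangle^{2\alpha}|\hat f(\ell)|^2\big)^{1/2}$.

\begin{tm}\label{cross}
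Let $d\geq2$, and let $\{x_j:j\in\bN\}$ be independent and uniformly
distributed in $\bT^d$.

{\rm (i)} If $N=\#\Gamma_M$, $\nu\in(0,1)$, and $r\geq C_d\,\nu^{-2}N$,
then \eqref{eq:samp} holds for $\cP(\Gamma_M)$ with probability at least
$1-N^{-2}$.

{\rm (ii)} Let $\alpha>1/2$ and $r\geq r_0(d)$. For a suitable
$M=M(r,d)$, let $p_f\in\cP(\Gamma_M)$ be the least squares fit to
$f(x_1),\dots,f(x_r)$. Then with probability at least $1-1/r$,
$$
\|f-p_f\|_2\leq C_{d,\alpha}\,r^{-\alpha}(\log r)^{\alpha(d-1)}\,
\|f\|_{H^\alpha_{\rm mix}}\qquad\text{for all } f\in H^\alpha_{\rm mix}(\bT^d).
$$
\end{tm}

No method based on $r$ linear measurements of any kind has a better
rate~\cite{DTU18}. For independent points Krieg and Ullrich~\cite{KU21}
obtained this bound with an additional factor $(\log r)^\alpha$, and for
$d=1$ that factor is needed~\cite{HKNPU}. Dolbeault, Krieg, and
Ullrich~\cite{DKU23} removed it by a nonconstructive selection of points.
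Theorem~\ref{cross} says that for $d\geq2$ no selection is required. See
\cite{KU26} for a survey of this subject.

Both theorems come from an estimate for random matrices. In its
two-sided form it says that the norm of a sum of matrices of small rank
is detected by one deterministic vector or by one summand. We write $|u|$
for the Euclidean norm, $\|A\|$ for the operator norm, and
$\|\cdot\|_{L^p}$ for the $L^p(\bP)$-norm of either.

\begin{tm}\label{matrix}
Let $Z_1,\dots,Z_r$ be i.i.d.\ integrable self-adjoint $n\times n$
matrices of rank at most $\rho$, and let $Y=\sum_j(Z_j-\E Z_j)$. Suppose
that $2\leq p\leq r$ and $p\geq\log\min(n,r)$, and set
$$
\Lambda=\sup_{|u|=1}\|Yu\|_{L^p}+\big\|\max_j\|Z_j-\E Z_j\|\,\big\|_{L^p}.
$$
Then $\Lambda/5\leq\|Y\|_{L^p}\leq C_\rho\Lambda$, where $C_\rho$
depends only on $\rho$.
\end{tm}

The idea of the proof is to expand the powers of $Y$ in the Poisson
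chaos. At each step one must then estimate the length of a sum of $k$
vectors, and the Cauchy--Schwarz inequality loses a factor $k$. This is
the source of the logarithm. We use instead a Cauchy--Schwarz inequality
in which each vector is measured in a metric determined by the
\emph{other} vectors (Lemma~\ref{loo}), so that it can be integrated out
with the metric held fixed.

Section~2 treats the problem for matrices, Section~3 derives
Theorem~\ref{main}, and Section~4 deals with hyperbolic crosses. An
elementary estimate for exponential moments is proved in the appendix.
The constants $C,c$ may change from line to line, and they depend only on
their subscripts.

\section{Sums of Random Matrices of Bounded Rank}

For a self-adjoint matrix $Z$ and a unit vector $u$ we set
$$
\tau_u(Z)=|\langle Zu,u\rangle|+|Zu|^2 .
$$
In the following inequality the summands need not be identically
distributed. The point is that the order $k$ of the moment does not
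appear in the condition on the matrix variance $\|\sum_j\E Z_j^2\|$.

\begin{prop}\label{prop1}
Let $k\in\bN$, and let $Z_1,\dots,Z_r$ be independent self-adjoint
$n\times n$ matrices of rank at most $\rho$ with $\|Z_j\|\leq1$. Assume
that for all unit vectors $u$
\begin{equation}\label{eq:hyp}
\sum_j\E|Z_ju|^2\leq1\qquad\text{and}\qquad
\sum_j\E\tau_u(Z_j)^2e^{k\tau_u(Z_j)}\leq\frac1k .
\end{equation}
Then
$$
\E\tr\Big(\sum_j(Z_j-\E Z_j)\Big)^{2k}\leq C_\rho^{2k}\sum_j\E\tr Z_j^2 .
$$
\end{prop}

\noindent\emph{Proof.} The argument has three ingredients, which we
introduce in turn.

\medskip
\textbf{The Poisson Chaos.}
Let $\pi$ be the sum of the distributions of the $Z_j$. Let
$Z_{j,1}=Z_j,Z_{j,2},\dots$ be independent copies of $Z_j$, and let
$\kappa_j$ be independent Poisson variables of mean $1$. The matrices
$Z_{j,i}$ with $i\leq\kappa_j$ form a Poisson process $\Pi$ of intensity
$\pi$. Put
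$$
X=\sum_{Z\in\Pi}Z-\int Z\,d\pi(Z).
$$
Then $\E(X\mid Z_1,\dots,Z_r)=(1-e^{-1})\sum_j(Z_j-\E Z_j)$. By Jensen's
inequality it is enough to estimate $\E\tr X^{2k}$.

A \emph{configuration} $J$ is a finite unordered list of self-adjoint
matrices of rank at most $\rho$ and norm at most $1$. Its length is $|J|$,
the sum of its entries is $\Sigma_J$, and $J\pm Z$ is obtained by adding
or removing one entry. We integrate over configurations by
$$
\int\Phi(J)\,dJ=\sum_{l\geq0}\frac1{l!}\int\Phi\,d\pi^{\otimes l},
$$
so that
\begin{equation}\label{eq:shift}
\int\sum_{Z\in J}\Phi(J-Z,Z)\,dJ=\iint\Phi(J,Z)\,d\pi(Z)\,dJ .
\end{equation}
For a function $\phi$ of $\Pi$ let $\nabla_Z\phi=\phi(\Pi+Z)-\phi(\Pi)$
and $\nabla_J=\prod_{Z\in J}\nabla_Z$. We use two classical facts, the
Fock space representation and the Mecke
equation~\cite[Thms.~18.6 and 4.1]{LP18}. If $\phi$ takes values in
$\bC^n$ and grows at most polynomially in $|\Pi|$, they state that
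\begin{equation}\label{eq:fock}
\E|\phi|^2=\int|\E\nabla_J\phi|^2\,dJ,\qquad
\E X\phi=\int Z\,\E\nabla_Z\phi\,d\pi(Z).
\end{equation}
By induction on $|J|$ we have the product rule
$$
\nabla_J(X\phi)=(X+\Sigma_J)\nabla_J\phi+\sum_{Z\in J}Z\,\nabla_{J-Z}\phi .
$$
Fix $v_0\in\bC^n$ and set $F_l(J)=\E\nabla_J(X^lv_0)$. It follows that
\begin{equation}\label{eq:rec}
\E|X^kv_0|^2=\int|F_k(J)|^2\,dJ,\qquad F_{l+1}=(A^++A^0+A^-)F_l,
\end{equation}
where
\begin{gather*}
A^+F(J)=\sum_{Z\in J}ZF(J-Z),\qquad A^0F(J)=\Sigma_JF(J),\\
A^-F(J)=\int ZF(J+Z)\,d\pi(Z).
\end{gather*}
Each $F_l$ is bounded and vanishes for $|J|>l$. The function $F_1$ lives
on configurations of length one, and $F_1(Z)=Zv_0$.

\medskip
\textbf{A Metric Adapted to the Configuration.}
The next lemma controls the sum in the definition of $A^+$.

\begin{lemma}\label{loo}
To every configuration $J$ one can assign, in a measurable way, a matrix
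$\Omega_J\geq I$ with $\tr(\Omega_J-I)\leq\rho|J|$ such that
\begin{equation}\label{eq:loo}
\Big|\sum_{Z\in J}y_Z\Big|^2\leq(\rho+2)\sum_{Z\in J}
\langle\Omega_{J-Z}\,y_Z,y_Z\rangle
\end{equation}
whenever each $y_Z$ lies in the range of the corresponding entry $Z$.
\end{lemma}

\begin{proof}
Let the columns of $U_i$ be an orthonormal basis for the range of the
$i$-th entry of $J$. Entries equal to zero are ignored. On the cone of
positive definite matrices consider
$$
\Omega\mapsto\sum_i\log\det(U_i^*\Omega U_i)+\log\det\Omega-\tr\Omega .
$$
This function is strictly concave, and it tends to $-\infty$ when $\Omega$
leaves the compact subsets of the cone. Let $\Omega_J$ be its unique
maximizer. It depends continuously on the ranges, hence measurably on $J$.

The gradient of the $i$-th summand is
$G_i(\Omega)=U_i(U_i^*\Omega U_i)^{-1}U_i^*\geq0$, and
$\tr G_i(\Omega)\Omega\leq\rho$. At $\Omega=\Omega_J$ we have
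\begin{equation}\label{eq:crit}
\sum_iG_i(\Omega)+\Omega^{-1}=I .
\end{equation}
Hence $\Omega\geq I$ and $\sum_iG_i(\Omega)\leq I$. Multiplying
\eqref{eq:crit} by $\Omega$ and taking the trace gives
$\tr(\Omega-I)\leq\rho|J|$.

Let $y_i=U_ic_i$ and $|w|=1$. The Cauchy--Schwarz inequality for the form
$U_i^*\Omega U_i$ yields
$$
|\langle y_i,w\rangle|^2=|\langle c_i,U_i^*w\rangle|^2
\leq\langle\Omega y_i,y_i\rangle\,\langle G_i(\Omega)w,w\rangle .
$$
Since $\sum_i\langle G_i(\Omega)w,w\rangle\leq1$, we conclude that
\begin{equation}\label{eq:in}
\Big|\sum_iy_i\Big|^2\leq\sum_i\langle\Omega y_i,y_i\rangle .
\end{equation}

Now let $\Omega'$ be the maximizer after the $j$-th entry is removed.
Subtracting the two equations \eqref{eq:crit}, we find
$$
\Omega'^{-1}-\Omega^{-1}=G_j(\Omega)+\sum_{i\neq j}\big(G_i(\Omega)-G_i(\Omega')\big).
$$
Multiply by $\Omega-\Omega'$ and take the trace. The terms with $i\neq j$
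are nonpositive, because $G_i$ is the gradient of a concave function. The
remaining term is at most $\tr G_j(\Omega)\Omega\leq\rho$. Thus the
eigenvalues $\lambda_l$ of $\Omega'^{-1/2}\Omega\,\Omega'^{-1/2}$ satisfy
$$
\sum_l\big(\lambda_l+\lambda_l^{-1}-2\big)\leq\rho .
$$
All summands are nonnegative, so $\Omega\leq(\rho+2)\Omega'$. Together
with \eqref{eq:in} this proves \eqref{eq:loo}.
\end{proof}

\textbf{Weights.}
The matrix $\Sigma_J$ in $A^0$ can have norm $k$, although such
configurations are rare. To account for them we use weighted norms. Let
$g$ be a standard complex Gaussian vector in $\bC^n$, put
$\gamma=1/(40\rho)$, and define for $s\in\bN$
$$
Q_J(g)=\sum_{Z\in J}|\langle Zg,g\rangle|,\qquad
H_s(J)=\E\Big(1+\frac\gamma kQ_J(g)\Big)^s .
$$
Then $H_s(J)\geq1$, and $H_s(J)$ increases with $s$ and with $J$.

\begin{lemma}\label{weights}
Let $2k\leq s\leq4k$ and $|J|\leq k$. Then
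\begin{equation}\label{eq:w1}
\|\Sigma_J\|^2H_s(J)\leq C_\rho H_{s+2}(J).
\end{equation}
Moreover, there is a probability measure $\omega=\omega_{J,s}$ on the unit
sphere such that for all possible entries $Z$
\begin{equation}\label{eq:w2}
H_s(J+Z)\leq2H_s(J)\int e^{k\tau_u(Z)}\,d\omega(u).
\end{equation}
\end{lemma}

\begin{proof}
In an eigenbasis of $\Sigma_J$, the variable $\langle\Sigma_Jg,g\rangle$
is a linear combination of the independent exponential variables
$|g_i|^2$. We center it and condition on the term with the largest
coefficient in modulus. This gives
$$
2\|Q_J(g)\|_{L^s}\geq\|\langle\Sigma_Jg,g\rangle-\tr\Sigma_J\|_{L^s}
\geq\|\Sigma_J\|\,\big\||g_1|^2-1\big\|_{L^s}\geq cs\|\Sigma_J\| .
$$
So $H_s(J)^{1/s}\geq c\gamma\|\Sigma_J\|$, and \eqref{eq:w1} follows from
$H_{s+2}\geq H_s^{1+2/s}$.

Next let $V$ be a subspace of dimension $m$, $1\leq m\leq\rho k$, that
contains the ranges of the entries of $J$. Write $g=Ru+g_0$ with $R\geq0$,
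$u\in V$, $|u|=1$, and $g_0\perp V$. Then $R,u,g_0$ are independent, $R^2$
has the gamma distribution of shape $m$, and $Q_J(g)=R^2Q_J(u)$. If $P$ is
the projection onto the range of $Z$, then
$$
|\langle Zg,g\rangle|\leq R^2|\langle Zu,u\rangle|+2R|Zu|\,|Pg_0|+|Pg_0|^2
\leq R^2\tau_u(Z)+2|Pg_0|^2 .
$$
Since $s\leq4k$, we obtain
$$
\Big(1+\frac\gamma kQ_{J+Z}(g)\Big)^s\leq
\Big(1+\frac\gamma kR^2Q_J(u)\Big)^s\,e^{bR^2}\,e^{8\gamma|Pg_0|^2},
$$
where $b=4\gamma\tau_u(Z)\leq1/2$. The last factor has expectation at most
$(1-8\gamma)^{-\rho}\leq2$. The first factor is a polynomial in $R^2$ of
degree at most $s$ with nonnegative coefficients. For $l\leq s$ and fixed
$u$,
$$
\frac{\E R^{2l}e^{bR^2}}{\E R^{2l}}=(1-b)^{-m-l}\leq e^{2b(\rho+4)k}
\leq e^{k\tau_u(Z)} .
$$
Therefore \eqref{eq:w2} holds if $\omega$ is the distribution of $u$
weighted by $(1+\frac\gamma kQ_J(g))^s/H_s(J)$.
\end{proof}

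\begin{proof}[End of the proof of Proposition~\ref{prop1}]
Let $2k\leq s\leq4k$. We claim that for $|J|\leq k$ and $v\in\bC^n$
\begin{equation}\label{eq:key}
\int\langle\Omega_JZv,Zv\rangle\,H_s(J+Z)\,d\pi(Z)\leq C_\rho|v|^2H_s(J).
\end{equation}
We may assume that $|v|=1$. For unit vectors $u_1,u_2,u_3$ we bound each
$\tau_{u_i}$ by the largest of the three, and get from \eqref{eq:hyp}
$$
\int\tau_{u_1}\tau_{u_2}e^{k\tau_{u_3}}\,d\pi\leq\frac3k .
$$
Since $e^z\leq1+ze^z$, this implies for every unit vector $u$
$$
\int|Zv|^2e^{k\tau_u}\,d\pi\leq1+k\int\tau_v\tau_ue^{k\tau_u}\,d\pi\leq4 .
$$
For $|w|=1$, polarization provides four unit vectors $w_l$, independent of
$Z$, with $|\langle Zv,w\rangle|\leq2\max_l\tau_{w_l}(Z)$. Hence
$$
\int|\langle Zv,w\rangle|^2e^{k\tau_u}\,d\pi\leq\frac{48}k .
$$
The matrix $\Omega_J-I$ is positive semidefinite with trace at most
$\rho k$. Its spectral decomposition now gives
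$\int\langle\Omega_JZv,Zv\rangle e^{k\tau_u}\,d\pi\leq4+48\rho$, and
\eqref{eq:key} follows from \eqref{eq:w2}.

Put $\|F\|_{(s)}^2=\int|F(J)|^2H_s(J)\,dJ$. Let $F$ be bounded and vanish
for $|J|>k$, and let $0\leq\beta(J,Z)\leq1$. By \eqref{eq:loo},
\eqref{eq:shift}, and \eqref{eq:key},
\begin{align}
&\int\Big|\sum_{Z\in J}\beta(J,Z)ZF(J-Z)\Big|^2H_s(J)\,dJ\label{eq:plus}\\
&\qquad\leq(\rho+2)\iint\langle\Omega_JZF(J),ZF(J)\rangle H_s(J+Z)\,d\pi(Z)\,dJ
\leq C_\rho\|F\|_{(s)}^2 .\notag
\end{align}
With $\beta=1$ we obtain $\|A^+F\|_{(s)}\leq C_\rho\|F\|_{(s)}$. For
$\tilde F=A^-F$, the identity \eqref{eq:shift} shows that
$$
\|\tilde F\|_{(s)}^2=\int\Big\langle F(J),\sum_{Z\in J}
\frac{H_s(J-Z)}{H_s(J)}\,Z\tilde F(J-Z)\Big\rangle H_s(J)\,dJ .
$$
By \eqref{eq:plus} the right-hand side is at most
$C_\rho\|F\|_{(s)}\|\tilde F\|_{(s)}$, and so
$\|A^-F\|_{(s)}\leq C_\rho\|F\|_{(s)}$. Finally,
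$\|A^0F\|_{(s)}\leq C_\rho\|F\|_{(s+2)}$ by \eqref{eq:w1}.

We apply these three bounds $k-1$ times in \eqref{eq:rec}. Since
$H_{4k-2}(Z)\leq2e^{2k}$ by \eqref{eq:w2} with $J=\emptyset$, we arrive at
$$
\E|X^kv_0|^2\leq\|F_k\|_{(2k)}^2\leq C_\rho^{2k}\|F_1\|_{(4k-2)}^2
\leq C_\rho^{2k}\int|Zv_0|^2\,d\pi(Z).
$$
Summation over an orthonormal basis of vectors $v_0$ completes the proof.
\end{proof}

For Theorem~\ref{matrix} we must show that \eqref{eq:hyp} is no stronger
than a bound on $\Lambda$. Here and in Section~3 we use the elementary
inequality
\begin{equation}\label{eq:cosh}
z^2e^{|z|/2}\leq C(\cosh z-1),\qquad z\in\bR,
\end{equation}
and L\'evy's inequalities~\cite[Prop.~2.3]{LT91}: if $\eta$ is a sum of
independent symmetric random vectors, then the probability that some
partial sum has norm greater than $a$ is at most $2\bP(\|\eta\|>a)$, and
the same holds with summands in place of partial sums.

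\begin{proof}[Proof of Theorem~\ref{matrix}]
Let $X_j$ be the difference of $Z_j$ and an independent copy. The $X_j$
are symmetric and have rank at most $2\rho$. By the inequalities of Jensen
and L\'evy, the second term of $\Lambda$ is at most
$2\|\sum_jX_j\|_{L^p}\leq4\|Y\|_{L^p}$. This gives the lower bound.

For the upper bound we normalize $2e\Lambda=1$. Then
$$
\|Y\|_{L^p}\leq\Big\|\sum_jX_j\Big\|_{L^p},\qquad
\E\Big|\sum_jX_ju\Big|^p\leq e^{-p},\qquad\E\max_j\|X_j\|^p\leq e^{-p}
$$
for $|u|=1$. Split $X_j=X_j'+X_j''$, where $X_j'=X_j$ if $\|X_j\|\leq1$
and $X_j'=0$ otherwise.

With probability at least $1-e^{-p}$ all $X_j''$ vanish, so
$r\,\bP(X_1''\neq0)\leq2e^{-p}$. Let $K_j$ be the number of indices
$i\neq j$ with $X_i''\neq0$. It is independent of $X_j$, and it satisfies
$\E e^{pK_j}\leq e^2$ and $\bP(K_j=0)\geq1/2$. The latter implies
$\sum_j\E\|X_j''\|^p\leq2\,\E\max_j\|X_j\|^p$. Consequently
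$$
\E\Big\|\sum_jX_j''\Big\|^p\leq\sum_j\E\|X_j''\|^p\,\E(1+K_j)^{p-1}
\leq2e^{2-p}.
$$

Reversing the signs of all $X_j''$ preserves the joint distribution. Hence
$\E|\sum_jX_j'u|^p\leq e^{-p}$. Averaging over independent signs we also
get $\E(\sum_j|X_j'u|^2)^{p/2}\leq e^{-p}$, and in particular
$\sum_j\E|X'_ju|^2\leq1$. By Markov's inequality, Lemma~\ref{tail} of the
appendix applies with $a=1$ and $q=p$ to $\zeta_j=\langle X_j'u,u\rangle$
and to $\zeta_j=|X_j'u|^2$. In both cases
$$
\E\cosh(p\zeta_1/16)\leq e^{p/r}\leq1+2p/r,
$$
and thus $r\,\E\zeta_1^2e^{p|\zeta_1|/32}\leq C/p$ by \eqref{eq:cosh}. So
for a large absolute constant $W$ the matrices $X_j'/W$ satisfy
\eqref{eq:hyp} with $k=\lceil p\rceil$. Proposition~\ref{prop1} gives
$\E\|\sum_jX_j'\|^{2k}\leq C_\rho^{2k}\min(n,2\rho r)$. Since
$\min(n,r)\leq e^k$, the theorem follows.
\end{proof}

\rem\ Let $A_1,\dots,A_m$ be self-adjoint $n\times n$ matrices of rank at
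most $\rho$, and let $g_i$ be independent standard normal variables. Take
$Z_j$ uniformly distributed on the matrices $\pm\sqrt{m/r}\,A_i$ and let
$r\to\infty$. Theorem~\ref{matrix}, the central limit theorem, and
Gaussian concentration give
\begin{equation}\label{eq:gauss}
\E\Big\|\sum_ig_iA_i\Big\|\leq C_\rho\big(\sigma+\sigma_*\sqrt{\log 2n}\big),
\end{equation}
where $\sigma^2=\|\sum_iA_i^2\|$ and
$\sigma_*^2=\sup_{|u|=|v|=1}\sum_i|\langle A_iu,v\rangle|^2$. For matrices
with independent entries this is, up to the constant, the theorem of
Bandeira and van Handel~\cite{BvH16}. The conjecture that \eqref{eq:gauss}
holds with an absolute constant for all ranks was disproved
in~\cite{BBvH23}. So the restriction on the rank in Theorem~\ref{matrix}
cannot be dropped.

\medskip
Earlier methods remove the logarithm from the matrix Bernstein inequality
under additional hypotheses. The two-sided estimates
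of~\cite{Seg00,LvHY18} require independent entries. The results on sample
covariance matrices in~\cite{ALPT10,SV13,Tik18} require at least
dimension-free bounds for a moment of order greater than two. The
universality theory of~\cite{BBvH23,BrvH24} allows any rank, but its error
terms are negligible only if each summand is smaller than the sum by a
power of $\log n$. None of these hypotheses holds in Theorem~\ref{cross}.

Splitting an operator into a creation and an annihilation part is a
classical device, see for example~\cite{HP93}. The variational problem in
Lemma~\ref{loo} is related to those of Lewis~\cite{Lew78} and
Tyler~\cite{Tyl87} and to the barrier method of~\cite{BSS12}. We have not
seen \eqref{eq:loo} or the weights $H_s$ elsewhere.

\section{From Random Matrices to Sampling Inequalities}

Let $K_x\in\cH$ be the reproducing kernel at $x$, and define the operator
$T_jf=f(x_j)K_{x_j}$ of rank one. Then
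$\langle T_jf,f\rangle=|f(x_j)|^2$, and \eqref{eq:H} means that
$0\leq T_j\leq NI$ and $\E T_j\leq I$. With $Y=\sum_{j=1}^r(T_j-\E T_j)$,
the sampling inequality \eqref{eq:samp} is the statement $\|Y\|\leq\nu r$.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (i)}]
Passing to a subspace preserves \eqref{eq:H} and does not increase
$\Theta$. Since $\cH$ is separable, we may therefore assume that it is
finite-dimensional. Let $C_1\geq1$ be the constant of
Proposition~\ref{prop1} for $\rho=1$, and set
$$
c_0=\frac1{eC_1},\qquad W=c_0\nu r,\qquad
k=\Big\lceil\log\frac N\epsilon\Big\rceil,\qquad t=\frac{c_0W}{4k}.
$$
If the constant in \eqref{eq:r} is large enough, then $W\geq N$,
$W^2\geq rN$, and $t>\Theta$. The operators $Z_j=T_j/W$ thus satisfy
$$
0\leq Z_j\leq I,\qquad\sum_j\E Z_j^2\leq\frac{rN}{W^2}\,I\leq I,\qquad
\sum_j\E\tr Z_j^2\leq\frac{rN^2}{W^2}\leq N .
$$
For $\|f\|=1$ we have $\tau_f(Z_j)\leq2|f(x_j)|^2/W$, because
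$Z_j^2\leq Z_j$. Hence
$$
\sum_j\E\tau_f(Z_j)^2e^{k\tau_f(Z_j)}\leq\frac{4r}{W^2}
\int|f|^4e^{|f|^2/t}\,d\mu\leq\frac{4r\nu t}{W^2}=\frac1k .
$$
Proposition~\ref{prop1} and Markov's inequality now give
$\bP(\|Y\|>\nu r)\leq Ne^{-2k}\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm (ii)}]
Now $\cH$ is an $N$-dimensional subspace of $L^2(\mu)$. Thus $\E T_j=I$
and $\int\|K_x\|^2d\mu=N$, so that $\|K_x\|^2=N$ almost everywhere. We
assume that $\bP(\|Y\|>\nu r)\leq\epsilon$.

\emph{Step 1: the term $N/\nu^2$.} We have $r\geq N$, since otherwise some
$f\neq0$ vanishes at all samples. For $\|f\|=1$ the vector $Yf$ is a sum
of independent centered vectors of norm at most $N-1$. Therefore
\begin{gather*}
\E\|Yf\|^2=r(N-1),\\
\E\|Yf\|^4\leq3r^2(N-1)^2+r(N-1)^3\leq4r^2(N-1)^2 .
\end{gather*}
By the Paley--Zygmund inequality, $\|Yf\|^2\geq r(N-1)/2$ with probability
at least $1/16>\epsilon$. Hence $r\geq N/(4\nu^2)$. In particular,
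$a:=2\nu r\geq\max(N,\sqrt r)$.

\emph{Step 2: the term with $\log(1/\epsilon)$.} Let
$\tilde Y=\sum_j(T_j-T_j')$, where the $T_j'$ are independent copies. The
summands have norm at most $a$, and $\bP(\|\tilde Y\|>a)\leq e^{-q}$ with
$q=\log\frac1{2\epsilon}\geq2$. By Lemma~\ref{tail},
\begin{equation}\label{eq:exp}
\E e^{\lambda\|\tilde Y\|}\leq e^q,\qquad\lambda=\frac q{16a}=\frac q{32\nu r}.
\end{equation}

If $f$ is uniformly distributed on the unit sphere of $\cH$, then for
almost every $x$ we have $|f(x)|^2<1/2$ with probability
$1-(1-\frac1{2N})^{N-1}\geq1/4$. So there is a unit vector $f_0$ with
$\mu\{|f_0|^2<1/2\}\geq1/4$. If all samples fall into this set, then
\eqref{eq:samp} fails. Thus $\epsilon\geq4^{-r}$ and $q\leq2r$.

Let $\|f\|=1$. By \eqref{eq:exp}, independence, and Jensen's inequality,
$$
\int\cosh\big(\lambda(|f|^2-1)\big)\,d\mu\leq e^{q/r}\leq1+\frac{4q}r
=1+128\,\nu\lambda .
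$$
For $f=f_0$ the left-hand side is at least $1+\lambda^2/32$, whence
$\lambda\leq C\nu$. For general $f$ we apply \eqref{eq:cosh} on the set
where $|f|^2\geq2$ and obtain
$$
\int|f|^4e^{\lambda|f|^2/2}\,d\mu\leq C+\frac{C\nu}\lambda\leq\frac{C\nu}\lambda .
$$
Therefore $\Theta\leq C/\lambda$, that is,
$r\geq c\,\Theta\nu^{-1}\log(1/\epsilon)$. This finishes the proof if
$\epsilon\leq1/N$ or $N\leq256$.

\emph{Step 3: the term with $\log N$.} Let $\cH=\cP(\Gamma)$ and $N>256$.
We show that $\Theta\leq t:=C_2\nu r/\log N$ for a large absolute constant
$C_2$. Fix $f$ with $\|f\|=1$ and let $E=\{|f|^2>\sqrt N\}$. By Step~1 we
have $\nu t\geq2e\sqrt N$ if $C_2$ is large, and so
\begin{equation}\label{eq:low}
\int_{\bT^d\setminus E}|f|^4e^{|f|^2/t}\,d\mu\leq e\sqrt N\leq\nu t/2 .
\end{equation}

Let $\mathcal I$ be the corresponding integral over $E$, and let
$m=\lfloor\sqrt N/2\rfloor$. Since $m\mu(E)\leq1/2$, we can choose
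$y_1,\dots,y_m\in\bT^d$ successively, each time by averaging over $y_i$,
such that the functions $f_i=f(\cdot-y_i)\in\cH$ and the disjoint sets
$E_i=(E+y_i)\setminus\bigcup_{l<i}(E+y_l)$ satisfy
$$
\int_{E_i}|f_i|^4e^{|f_i|^2/t}\,d\mu\geq\mathcal I/2 .
$$

Let $\varepsilon_j$ be independent random signs, and let $\kappa$ be an
independent Poisson variable of mean $r$. By \eqref{eq:exp} we have
$\E\|\tilde Y\|\leq16a$, and so
$\E\|\sum_{j\leq r}\varepsilon_jT_j\|\leq16a+\sqrt r\leq17a$. Splitting
into $\lceil\kappa/r\rceil$ blocks, we see that
$\E\|\sum_{j\leq\kappa}\varepsilon_jT_j\|\leq34a$. Let $Y_i$ be the part
of the last sum in which $x_j\in E_i$. The $Y_i$ and the rest of the sum
are independent and symmetric. By L\'evy's inequality,
$\bP(\max_i\|Y_i\|>b)\leq1/2$ for $b=136a$. Hence
$\bP(\|Y_i\|>b)\leq1/m$ for some $i$.

Lemma~\ref{tail} with $q=\log m$ and $\lambda'=q/(16b)$ now gives
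$$
\exp\Big(r\int_{E_i}\big(\cosh(\lambda'|f_i|^2)-1\big)\,d\mu\Big)
=\E e^{\lambda'\langle Y_if_i,f_i\rangle}\leq m .
$$
By \eqref{eq:cosh},
$$
\int_{E_i}|f_i|^4e^{\lambda'|f_i|^2/2}\,d\mu\leq\frac{C\log m}{r\lambda'^2}
\leq\frac{C\nu^2r}{\log N},
$$
where $C$ does not depend on $C_2$. For large $C_2$ we have
$1/t\leq\lambda'/2$, and then $\mathcal I\leq\nu t/2$. With \eqref{eq:low}
this proves that $\Theta\leq t$.
\end{proof}

\rem\ Suppose that $\int|f|^4d\mu\leq LN^{1-\eta}$ for $\|f\|\leq1$, with
$L\geq1$ and $0<\eta\leq1$. Estimating $e^{|f|^2/t}$ by $e^{N/t}$, we get
$\Theta\leq2LN/(\eta\nu\log N)$. So $CL\eta^{-1}\nu^{-2}N$ samples suffice
for $\epsilon=1/N$. This applies to $\cB(S)$ whenever
$|S\cap(\xi-S)|\leq N^{-\eta}|S|$ for all $\xi$.

It also applies to the linear functionals of an isotropic random vector
$X$ with $|X|^2\leq N$ and $\sup_{|u|=1}\E|\langle X,u\rangle|^q\leq L$,
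where $2<q\leq4$ and $\eta=q/2-1$. For $r\geq C_{q,L}N$ the sample
covariance matrix then has error $C_{q,L}\sqrt{N/r}$. In this range of $q$
the bound of~\cite{Tik18} is of order $(N/r)^{1-2/q}\log^4(r/N)$.

\section{Hyperbolic Crosses}

Recall that $\#\Gamma_M$ is comparable to $M(\log M)^{d-1}$, with
constants depending on $d$~\cite{DTU18}. To estimate $\Theta$ we need a
Nikolskij inequality for $\cP(\Gamma_M)$ with the correct dependence on
the exponent. Its one-dimensional part is a classical argument,
see~\cite{Bur87}.

\begin{lemma}\label{nik}
If $f\in\cP(\Gamma_M)$, $\|f\|_2=1$, and $m\in\bN$, then
$$
\int_{\bT^d}|f|^{2m}\,d\mu\leq(2m)^{m(d-1)}(3M)^{m-1}.
$$
\end{lemma}

\begin{proof}
Let $w_l$, $l\geq0$, be the Taylor coefficients of $(1-z)^{-1/m}$. The
$m$-fold convolution of this sequence is identically $1$. We have $w_0=1$,
and for $l\geq1$
$$
w_l=\frac1{ml}\prod_{i=1}^{l-1}\Big(1+\frac1{mi}\Big)\geq\frac{l^{1/m-1}}m .
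$$
Let $h$ be a trigonometric polynomial on $\bT$ with nonnegative
frequencies. The Cauchy--Schwarz inequality, applied to each Fourier
coefficient of $h^m$, gives
$\|h^m\|_2^2\leq(\sum_l|\hat h(l)|^2/w_l)^m$. Splitting a general $h$ into
its nonnegative and its negative frequencies, we get
$$
\|h\|_{2m}^2\leq2m\sum_{l\in\bZ}\langle l\rangle^{1-1/m}|\hat h(l)|^2 .
$$
We apply this in each of the first $d-1$ variables, using the triangle
inequality in $L^m$ for the remaining ones. The result is
$$
\|f\|_{2m}^2\leq(2m)^{d-1}\sum_{\ell'\in\bZ^{d-1}}
\langle\ell'\rangle^{1-1/m}\|f_{\ell'}\|_{2m}^2,
$$
where the partial Fourier coefficient $f_{\ell'}$ is a function of the
last variable. It has at most $3M/\langle\ell'\rangle$ frequencies, so
$\|f_{\ell'}\|_{2m}^2\leq(3M/\langle\ell'\rangle)^{1-1/m}\|f_{\ell'}\|_2^2$.
Summation over $\ell'$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cross}]
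(i) Let $B=N/\log N$. This number is comparable to $M(\log N)^{d-2}$. For
$\|f\|_2=1$ and $m\geq2$ we claim that
$$
\int|f|^{2m}\,d\mu\leq(C_dm)^mB^{m-1}.
$$
If $m\leq\log N$, this follows from Lemma~\ref{nik}, since $d\geq2$ and
hence $m^{m(d-2)}\leq C_d^m(\log N)^{(m-1)(d-2)}$. If $m>\log N$, it
follows from $|f|^2\leq N\leq mB$. For $t\geq C_d'B$ we conclude that
$$
\int|f|^4e^{|f|^2/t}\,d\mu\leq\sum_{m\geq2}
\frac{(C_dm)^mB^{m-1}}{(m-2)!\,t^{m-2}}\leq C_d'B .
$$
Thus $\Theta\leq C_d'N/(\nu\log N)$. Now apply Theorem~\ref{main} with
$\epsilon=N^{-2}$.

(ii) We follow the argument of~\cite{KU21}. Let $C_d$ be the constant
of~(i), and let $M$ be the largest power of $2$ with
$4C_d\,\#\Gamma_M\leq r$. Then $M$ is comparable to $r/(\log r)^{d-1}$.
For $l\geq0$ put $N_l=\#\Gamma_{2^lM}$ and
$r_l=\max(r,\lceil4C_dN_l\rceil)$, so that $r_0=r$ and
$r_l\leq C_d'2^l(1+l)^{d-1}r$.

By (i), the inequality \eqref{eq:samp} with $\nu=1/2$ holds for all the
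spaces $\cP(\Gamma_{2^lM})$ and the points $x_1,\dots,x_{r_l}$, except
with probability $\sum_lN_l^{-2}\leq C'_dr^{-2}\leq1/r$. Write
$\|h\|_X^2=\frac1r\sum_{j\leq r}|h(x_j)|^2$. Outside the exceptional
event,
$$
\|h\|_2^2\leq2\|h\|_X^2\ \text{ on }\cP(\Gamma_M),\qquad
\|h\|_X^2\leq\frac{2r_l}r\|h\|_2^2\ \text{ on }\cP(\Gamma_{2^lM}).
$$

Let $\|f\|_{H^\alpha_{\rm mix}}=1$. Its Fourier series converges
absolutely, and we write $f=\sum_{l\geq0}f_l$, where $f_0$ has spectrum in
$\Gamma_M$ and $f_l$ has spectrum in
$\Gamma_{2^lM}\setminus\Gamma_{2^{l-1}M}$. Since $\alpha>1/2$,
$$
\|f-f_0\|_X\leq\sum_{l\geq1}\Big(\frac{2r_l}r\Big)^{1/2}(2^{l-1}M)^{-\alpha}
\leq C_{d,\alpha}M^{-\alpha}.
$$
The polynomial $p_f-f_0$ is the orthogonal projection of $f-f_0$ onto
$\cP(\Gamma_M)$ with respect to $\|\cdot\|_X$. Therefore
$$
\|f-p_f\|_2\leq\|f-f_0\|_2+\sqrt2\,\|f-f_0\|_X\leq C_{d,\alpha}M^{-\alpha},
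$$
which is the asserted rate.
\end{proof}

\appendix

\section{Exponential moments from a single tail bound}

The following estimate was used in Sections~2 and~3. It is the standard
iteration of Kahane and Hoffmann-J\o rgensen, see~\cite[Ch.~6]{LT91}.

\begin{lemma}\label{tail}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with $\|\zeta_j\|\leq a$. Assume
that they are either nonnegative numbers or symmetric random vectors in a
finite-dimensional normed space. Let $\eta=\sum_{j\leq\kappa}\zeta_j$,
where $\kappa$ is a constant or an independent Poisson variable. If
$\bP(\|\eta\|>a)\leq e^{-q}$ for some $q\geq2$, then
$$
\E\exp\Big(\frac{q\|\eta\|}{16a}\Big)\leq e^q .
$$
\end{lemma}

\begin{proof}
We regard $\eta$ as the final value of a random walk or of a compound
Poisson process. Let $\eta^*$ be the largest norm attained by this
process. By monotonicity or by L\'evy's inequality,
$\bP(\eta^*>a)\leq2e^{-q}\leq e^{-q/2}$. At the first time that the norm
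exceeds $a$, it is at most $2a$. The subsequent increments form an
independent copy of an initial segment of the process. By induction,
$\bP(\eta^*>2la)\leq e^{-lq/2}$ for $l\in\bN$. Consequently
$$
\E\exp\Big(\frac{q\|\eta\|}{16a}\Big)\leq\sum_{l\geq0}e^{(l+1)q/8}e^{-lq/2}
\leq2e^{q/8}\leq e^q .\qedhere
$$
\end{proof}

We have not tried to make the constants explicit. We also leave open
whether Theorem~\ref{matrix} remains true for independent summands that
are not identically distributed.

\end{document}
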